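\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}

\title[Nonlocal Schr\"odinger--Poisson systems]{Nonlocal Schr\"odinger--Poisson systems in the fractional Sobolev limiting case:\\ existence under a growth condition of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a positive solution of the Schr\"odinger--Poisson system driven by the $(s,\frac Ns)$-fractional Laplacian in $\R^N$, $N\ge2$, under conditions of Berestycki--Lions type. The nonlinearity is continuous and nonnegative, it has at most critical exponential growth, and its primitive is small at zero and exceeds an explicit profile at one point. No Ambrosetti--Rabinowitz or monotonicity condition is used. A nonexistence theorem for radially nonincreasing solutions shows that the order of growth of the profile cannot be lowered.
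\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$, and set $p=N/s>2$ and $q=p/(p-1)$. We look for positive solutions of
\begin{equation}\tag{SP$_s$}\label{SP}
\begin{cases}(-\Delta)^s_pu+u^{p-1}=\phi f(u)\\ (-\Delta)^{N/2}\phi=F(u)\end{cases}\qquad\text{in }\R^N,
\end{equation}
where $F(t)=\int_0^tf$. The fundamental solution of $(-\Delta)^{N/2}$ is $I_N(x)=c_N\ln\frac1{|x|}$, with $c_2=\frac1{2\pi}$. Thus \eqref{SP} leads to the Choquard equation
\begin{equation}\tag{Ch$_s$}\label{Ch}
(-\Delta)^s_pu+u^{p-1}=\phi_uf(u),\qquad \phi_u:=I_N*F(u).
\end{equation}
Since $sp=N$, the critical growth is $\e^{\alpha t^q}$.

In the local case $s=1$, the planar problem with $f(u)=u$ was studied variationally in \cite{CW,DW}, and exponential nonlinearities were treated in \cite{CT,BCT,CDL}. The kernel changes sign, which makes it hard to bound Palais--Smale sequences. The last three papers do so through conditions on the quotient $Ff'/f^2$. For positive Riesz kernels in the plane, hypotheses in the spirit of Berestycki and Lions \cite{BL} are known to suffice \cite{BV}.

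The closest work is that of Cassani, Liu and Romani, for $N=2$ in \cite{CLR}, and for $N\ge2$ with a radial potential in \cite{CLR2}. They obtain a positive radial solution under five assumptions. Their ($f_1$)--($f_2$) ask that $f\in C^1$ be positive, be $o(t^{p-1})$ at zero, and have at most critical growth. The other three are
\begin{itemize}
\item[($f_3$)] $1-s+\tau\le Ff'/f^2<1+\mu$ on $(0,\infty)$, with $\tau>0$ and a small $\mu=\mu(s,\tau)$;
\item[($f_4$)] $Ff'/f^2\to1$ at infinity;
\item[($f_5$)] $f(t)F(t)\ge\beta t^p$ for all $t>T(s)$, with $\beta$ large.
\end{itemize}
These exclude all powers, all nonmonotone $f$, and small multiples of any given $f$. Condition ($f_5$) was imposed because the sharp fractional Trudinger--Moser exponent was unknown. Le and Wei \cite{LW} have since proved that it equals the upper bound found by Parini and Ruf \cite{PR}. Here we remove ($f_3$) and ($f_4$), and replace ($f_5$) by a condition at a single point whose order of growth is optimal.

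We use the norm $\|u\|^p=[u]^p+\|u\|_p^p$ on $W^{s,p}(\R^N)$, and write $A=(-\Delta)^s_p$, so that
\[
\langle Au,\zeta\rangle=\iint\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\zeta(x)-\zeta(y))}{|x-y|^{2N}}\dd x\dd y,\qquad[u]^p=\langle Au,u\rangle .
\]
Let $\K$ be the cone of nonnegative, radially nonincreasing functions in $W^{s,p}(\R^N)$.

\begin{definition}
A function $0\le u\in W^{s,p}(\R^N)$ \emph{solves} \eqref{Ch} if $F(u)\ln(2+|x|)\in L^1$ and, for all $\zeta\in W^{s,p}(\R^N)$, one has $\phi_uf(u)\zeta\in L^1$ and
\[
\langle Au,\zeta\rangle+\int u^{p-1}\zeta=\int\phi_uf(u)\zeta .
\]
The Poisson equation in \eqref{SP} is tested against Schwartz functions.
\end{definition}

\noindent\textbf{Assumptions.} For $\alpha\ge0$ set
\[
\Psi_\alpha(t):=\frac{t^{p/2}\,\e^{\alpha t^q}}{(1+\alpha t^q)^{(p+1)/2}} .
\]
\begin{itemize}
\item[($h_1$)] $f\in C(\R)$, $f\ge0$, $f=0$ on $(-\infty,0]$, and $F(t)=o(t^{p/2})$ as $t\to0^+$;
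\item[($h_2$)] there is $\alpha\ge0$ such that $f(t)=O(\e^{\alpha't^q})$ as $t\to\infty$, for every $\alpha'>\alpha$;
\item[($h_3$)] $F(T)>K\Psi_\alpha(T)$ for some $T>0$.
\end{itemize}

\noindent\textbf{Main results.}

\begin{theorem}[Existence]\label{T1}
There is $K=K(N,s)$ such that, under $(h_1)$--$(h_3)$, equation \eqref{Ch} has a continuous solution $u\in\K$ with
\[
0<u(x)\le C(1+|x|)^{-\frac{2N}{p-1}},\qquad\iint\big|\ln|x-y|\big|F(u(x))F(u(y))\dd x\dd y<\infty .
\]
Moreover, $(u,\phi_u)$ solves \eqref{SP}.
\end{theorem}

Since $\Psi_\alpha(t)\sim\alpha^{-(p+1)/2}t^{-q}\e^{\alpha t^q}$ at infinity when $\alpha>0$, we obtain the following.

\begin{corollary}
Under $(h_1)$--$(h_2)$, the conclusion of Theorem \ref{T1} holds if
\[
\alpha=0,\ \ \limsup_{t\to\infty}\frac{F(t)}{t^{p/2}}>K,\qquad\text{or}\qquad\alpha>0,\ \ \limsup_{t\to\infty}\frac{t^qF(t)}{\e^{\alpha t^q}}>K\alpha^{-\frac{p+1}2}.
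\]
In particular, if the relevant upper limit is infinite, it holds for every positive multiple of $f$.
\end{corollary}

\begin{theorem}[Optimality]\label{T2}
\begin{itemize}
\item[]
\item[(i)] There is $\kappa_0=\kappa_0(N,s)>0$ such that \eqref{Ch} has no solution in $\K\setminus\{0\}$ if $(h_1)$--$(h_2)$ hold and $F(t)\le\kappa_0t^{p/2}$ for all $t>0$.
\item[(ii)] For every $\alpha>0$ there is $f$ satisfying $(h_1)$--$(h_2)$ with
\[
\lim_{t\to\infty}t^qF(t)\e^{-\alpha t^q}\in(0,\infty)
\]
such that \eqref{Ch} has no solution in $\K\setminus\{0\}$.
\end{itemize}
\end{theorem}

Hence, for every $\alpha\ge0$, Theorem \ref{T1} becomes false if $\Psi_\alpha$ is replaced by a function which is $o(\Psi_\alpha)$ at infinity. No bound on the energy is assumed in Theorem \ref{T2}. We do not determine the best constant $K$, we do not exclude solutions outside $\K$, and we do not treat the nonconstant potentials of \cite{CLR2}.

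The rate $t^{-q}\e^{\alpha t^q}$ is that of the exact growth inequality of Ibrahim, Masmoudi and Nakanishi \cite{IMN}; see \cite{CW2} for Trudinger--Moser inequalities with logarithmic kernels. Part (ii) is analogous to the nonexistence result of de Figueiredo and Ruf \cite{dFR} for the Laplacian in a disc.

\medskip\noindent\textbf{Overview.} Section \ref{S2} collects tools for radially nonincreasing functions. Section \ref{S3} treats compactly supported $f$, with bounds that depend only on $F(T)$. There we penalize the measure of a superlevel set, and show that the penalization is inactive. For this we combine inner variations with a variant of Struwe's monotonicity trick \cite{St} and a sweeping argument in the style of Cl\'ement and Sweers \cite{CS}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\medskip\noindent\textbf{Notation.} Balls $B_r$ are centred at the origin, and we write $u(r)$ for the value of a radial function on $|x|=r$. Unless otherwise stated, $c,C>0$ depend only on $N$ and $s$. Replacing $F$ by $\sqrt{c_N}F$, we assume $c_N=1$. We set
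\[
M=M(u):=\int F(u),\qquad D(u):=\int\phi_uF(u),
\]
and write $\phi$ for $\phi_u$ when $u$ is clear.

\section{Preliminaries}\label{S2}

\begin{remark}\label{R}
(i) One has $\Psi_\alpha(t)\ge ct^{p/2}$, uniformly in $\alpha$.

(ii) Theorem \ref{T1} covers $F(t)=t^m$ for every $m>p/2$. It also covers every $f$ with $(h_1)$--$(h_2)$, $\alpha>0$ and $tf(t)\e^{-\alpha t^q}\to\infty$, a condition of the type used in \cite{dFMR}. In general $f$ may oscillate and may vanish on intervals.

(iii) Integrating ($f_5$) gives $F(2T(s))^2\ge c\beta$. So ($f_5$) is a special case of $(h_3)$, up to the value of the constant. See also Remark \ref{R2}.
\end{remark}

For radial $u$ put $v(\xi):=u(\e^{-\xi})$ and $\Delta_\delta v(\xi):=v(\xi+\delta)-v(\xi)$. As in \cite{PR,LW}, polar coordinates give
\begin{equation}\label{log}
[u]^p=\int_0^\infty\!\!\int_\R|\Delta_\delta v|^p\dd\xi\,k(\delta)\dd\delta,\qquad
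k(\delta):=\iint_{(\mathbb S^{N-1})^2}\frac{2\dd\omega\dd\omega'}{(2\cosh\delta-2\omega\cdot\omega')^N},
\end{equation}
and similarly for $\langle Au,\zeta\rangle$. We have $k\asymp\delta^{-N-1}$ at zero, $k\asymp\e^{-N\delta}$ at infinity, and
\begin{equation}\label{k'}
0<-k'(\delta)\le N\coth(\delta/2)\,k(\delta).
\end{equation}
Set $\gamma:=\int_0^\infty\delta^pk(\delta)\dd\delta$. The sharp exponent of \cite{LW} is $N\gamma^{1/(p-1)}$. We only need the following elementary pointwise counterpart of their inequality.

\begin{lemma}\label{Lrad}
If $u\in\K$, then $v$ is continuous and
\begin{equation}\label{rad}
v(\xi+\ell)-v(\xi)\le\gamma^{-1/p}[u]\,(\ell+C)^{1/q}\qquad(\xi\in\R,\ \ell>0).
\end{equation}
Under $(h_2)$, $f(u)$ and $F(u)$ belong to $L^m_{\rm loc}(\R^N)$ for all $m<\infty$.
\end{lemma}

\begin{proof}
The function $v$ is nondecreasing, and it has no jumps because $\int_0^1\delta k=\infty$. Let $h=v(\xi+\ell)-v(\xi)$ and $\tilde v=\min\{(v-v(\xi))^+,h\}$. Then $0\le\Delta_\delta\tilde v\le\Delta_\delta v$. Moreover $\Delta_\delta\tilde v$ has integral $h\delta$ and is supported in an interval of length $\ell+\delta$. By H\"older's inequality,
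\begin{equation}\label{hold}
\int_\R(\Delta_\delta\tilde v)^m\ge(h\delta)^m(\ell+\delta)^{1-m}\qquad(m>1).
\end{equation}
Take $m=p$. Jensen's inequality for the measure $\gamma^{-1}\delta^pk\dd\delta$ gives $[u]^p\ge\gamma h^p(\ell+C)^{1-p}$. For the last claim, apply \eqref{rad} to $(u-t)^+$, whose seminorm tends to $0$ as $t\to\infty$.
\end{proof}

For $u\in\K$ and $0<t<u(0)$ write $\{u>t\}=B_{r(t)}$, so that $u(r(t))=t$. If $0<M<\infty$, define a probability measure $\mu$ on $(0,\infty)$ by
\[
\int\psi\dd\mu:=\frac1M\int_0^{u(0)}\psi(r(t))\,|B_{r(t)}|\,f(t)\dd t .
\]

\begin{lemma}\label{Lpot}
Let $u$ be radial, with $F(u)\in L^2_{\rm loc}$ and $F(u)\ln(2+|x|)\in L^1$. Then $\phi$ is continuous, and for $1<m\le2$
\begin{equation}\label{pot1}
\phi(x)\le M\ln\frac1{|x|},\qquad D(u)\le\int\phi^+F(u)\le C_m\|F(u)\|_{L^m(B_1)}^2 .
\end{equation}
If also $u\in\K$ and $M>0$, then $\phi$ is radially decreasing and
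\begin{gather}
\Big|\frac{\phi(r)}M+\int\ln\max\{r,\rho\}\dd\mu(\rho)\Big|\le C_0,\qquad\phi(r/2)-\phi(r)\ge cM\mu((0,r]),\label{pot2}\\
M\int\phi^+\dd\mu\le\int\phi^+F(u),\qquad D(u)\le M\int\phi\dd\mu+CM^2 .\label{pot3}
\end{gather}
\end{lemma}

\begin{proof}
Continuity is standard. Since $\ln|\cdot|$ is subharmonic, the mean of $\ln|x-y|$ over $|y|=\rho$ is at least $\ln|x|$, and by symmetry at least $\ln\rho$. This gives the first bound in \eqref{pot1}, so $\phi\le0$ outside $B_1$. It also gives $\phi\le\int_{B_1}\ln\frac1{|y|}F(u)\dd y$, and the second bound follows from H\"older's inequality.

For $u\in\K$, the layer cake formula reads $F(u)=M\int|B_\rho|^{-1}\mathbf 1_{B_\rho}\dd\mu(\rho)$. Hence
\[
\phi(r)=M\int\big(U(r/\rho)-\ln\rho\big)\dd\mu(\rho),
\]
where $U$ is the potential of $|B_1|^{-1}\mathbf 1_{B_1}$. The function $U$ is continuous and strictly decreasing, and $U(r)+\ln r\to0$ at infinity. So $U(r)+\ln^+r$ is bounded and $\inf_{r\ge1}(U(r/2)-U(r))>0$, which gives \eqref{pot2}. Finally, \eqref{pot3} follows from the layer cake formula, because $0\le\phi(x)-\phi(\rho)\le M(\ln\frac\rho{|x|}+2C_0)$ in $B_\rho$.
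\end{proof}

The next lemma provides Poho\v zaev-type relations without any differentiability of $u$.

\begin{lemma}\label{Lvar}
Let $u\in\K$ be bounded, and let $g\in C_c(\R^N)$ be radial. Let $\chi$ be a bounded function on $(0,u(0))$. Suppose that, for small $\eps>0$, the balls of radii $r(t)\e^{-\eps\chi(t)}$ are the superlevel sets of some $u_\eps\in\K$. Assume that $Au+u^{p-1}=g$, or that $Au+u^{p-1}\le g$ and $\chi\ge0$. Then
\begin{equation}\label{var}
\limsup_{\eps\to0^+}\frac{[u]^p-[u_\eps]^p}{p\eps}\le N\int_0^{u(0)}\chi(t)\big(g(r(t))-t^{p-1}\big)|B_{r(t)}|\dd t .
\end{equation}
\end{lemma}

\begin{proof}
By convexity of the norm and by the equation,
\[
\frac{\|u\|^p-\|u_\eps\|^p}p\le\int g\,(u-u_\eps)=\int_0^{u(0)}\Big(\int_{\{u>t\}}g-\int_{\{u_\eps>t\}}g\Big)\dd t .
\]
Also $\frac1p\|u_\eps\|_p^p=\int t^{p-1}|B_{r(t)}|\e^{-N\eps\chi(t)}\dd t$. Divide by $\eps$ and use dominated convergence.
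\end{proof}

The seminorm is invariant under dilations. So, taking $\chi=1$ and $g=\phi^+f(u)$ and using \eqref{pot3}, we see that every bounded solution $u\in\K$ of \eqref{Ch} satisfies
\begin{equation}\label{Poh}
\frac1p\|u\|_p^p\le\int\phi^+F(u).
\end{equation}

\begin{lemma}\label{Lreg}
Let $u\in\K$.
\begin{itemize}
\item[(i)] If $Au\le g$ in $B_1$ with $g\in L^2(B_1)$, then $u$ is bounded, and hence continuous on $\R^N$.
\item[(ii)] If $Au+u^{p-1}\le0$ in $\{|x|>1\}$, then $u(x)\le C\|u\|_p|x|^{-2N/(p-1)}$ there.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $r<1$ let $\zeta=(u-u(r))^+$. By \eqref{rad}, $\|\zeta\|_2\le Cr^{N/2}[\zeta]$. Also $[\zeta]^p\le\langle Au,\zeta\rangle\le\|g\|_2\|\zeta\|_2$. Therefore
\[
u(r/2)-u(r)\le C[\zeta]\le C(\|g\|_2r^{N/2})^{1/(p-1)},
\]
which is summable over dyadic radii.

(ii) Fix $\varphi\in C_0^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. Then $A\varphi$ is bounded, since its symmetrized integrand is $O(\min\{|x-y|^p,1\}|x-y|^{-2N})$. For $R\ge2$ and $\tau>0$ set
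\[
m=u(R/2),\quad\tilde u=\min\{u,m\},\quad w=m\varphi(\cdot/R)+\tau,\quad J=R^{-2N}\int_{B_R}u^{p-1}.
\]
The function $\zeta=(\tilde u-w)^+$ has compact support and vanishes in $B_R$. Since $\tilde u=u$ outside $B_{R/2}$,
\[
\langle A\tilde u,\zeta\rangle\le\langle Au,\zeta\rangle+CJ\int\zeta\le(CJ-\tau^{p-1})\int\zeta .
\]
Moreover $|Aw|\le Cm^{p-1}R^{-N}\le CJ$. By monotonicity, $0\le\langle A\tilde u-Aw,\zeta\rangle\le(CJ-\tau^{p-1})\int\zeta$. So $\zeta=0$ whenever $\tau^{p-1}>CJ$, that is,
\[
u(2R)^{p-1}\le CR^{-2N}\int_{B_R}u^{p-1}.
\]
By H\"older's inequality the right-hand side is at most $C\|u\|_p^{p-1}R^{-2N+N/p}$. Hence $\int u^{p-1}\le C\|u\|_p^{p-1}$. Inserting this in the last display proves the claim for $|x|\ge4$. For $1<|x|<4$ it follows from the monotonicity of $u$.
\end{proof}

\section{Compactly supported nonlinearities}\label{S3}

In this section $0\le f\in C_c((0,\infty))$, and $F(T)\ge K\Psi_\alpha(T)$ for some $\alpha\ge0$ and $T>0$. The constant $K=K(N,s)$ will be enlarged finitely many times. By Remark \ref{R},
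\begin{equation}\label{FT}
F(T)\ge cKT^{p/2}.
\end{equation}

Let $X$ be the radial subspace of $W^{s,p}(\R^N)$. For $u\in X$, formula \eqref{log} bounds the $W^{s,p}$ seminorm of $v$ on unit intervals. Since $sp>1$, it also bounds a H\"older seminorm of $v$ there. As $\int_\xi^{\xi+1}|v|^p\le C\e^{N\xi}\|u\|_p^p$, we get $u(x)\to0$ at infinity, uniformly on bounded subsets of $X$. On such a subset, $F(u)$ and $f(u)$ are therefore supported in a fixed ball. It follows that
\[
I(u):=\frac1p\|u\|^p-\frac12D(u)
\]
is of class $C^1$ on $X$. Set
\[
\Gamma:=\{\pi\in C([0,1],X):\pi(0)=0,\ I(\pi(1))<0\},\qquad E_0:=\inf_{\pi\in\Gamma}\max I\circ\pi,
\]
and $S_\alpha:=\gamma(N/\alpha)^{p-1}$, with $S_0=\infty$.

\begin{lemma}\label{Llevel}
We have $E_0\le E_*$, where $E_*$ depends only on $N,s,\alpha,T$ and satisfies $E_*\le CT^p$ and $pE_*<S_\alpha$.
\end{lemma}

\begin{proof}
Consider the Moser functions $m_L(x)=\min\{L,\ln^+\frac1{2|x|}\}$, $L\ge1$. The increments $\Delta_\delta$ of $m_L$ are at most $\delta$ and have integral $\delta L$, so $[m_L]^p\le\gamma L$. Thus, for some $j=j(N,s)\ge1$,
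\[
\|m_L/L\|^p\le a(L):=\gamma(L+j)L^{-p}.
\]
The functions $u_L=Tm_L/L$ form a continuous path, which tends to $0$ as $L\to\infty$. Put $L_0=\alpha T^q/N$, $L_1=L_0+j$ and $E_*=T^pa(L_1)/p\le CT^p$. For $\alpha>0$ we have $(L_1/L_0)^{p-1}>1+j/L_1$, and so $pE_*<\gamma T^pL_0^{1-p}=S_\alpha$.

The kernel is nonnegative on $B_{1/2}\times B_{1/2}$, and $u_L=T$ on the ball of radius $\e^{-L}/2$. Hence $D(u_L)\ge cF(T)^2L\e^{-2NL}$. With $d=L_1-L$ we obtain
\[
pT^{-p}I(u_L)\le a(L)-cK^2L\,L_1^{-p-1}\e^{2Nd}.
\]
For large $K$ this is negative at $L=1$. For $L\ge L_1$ it is at most $a(L_1)$, since $a$ decreases. For $1\le L\le L_1$ we use $L_1/L\le1+d$ and $|a'(L)|\le CL^{-p}$ to bound it by
\[
a(L_1)+L_1^{-p}\big(Cd(1+d)^p-cK^2(1+d)^{-1}\e^{2Nd}\big).
\]
This is at most $a(L_1)$ for large $K$.
\end{proof}

The following a priori estimate takes the place of the Ambrosetti--Rabinowitz condition.

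\begin{lemma}\label{Lapr}
There are $\eta,r_*\in(0,1)$, depending only on $N$ and $s$, with the following property. Let $\Xi(t)=\int_0^t\Xi'$ with $0\le\Xi'\in C_c((0,\infty))$, and let $H(u)=\int\Xi(u)$. Suppose that $u\in\K$ satisfies
\begin{equation}\label{pen}
Au+u^{p-1}=\phi f(u)+\nu\,\Xi'(u),\qquad\nu\ge0,\qquad I(u)>0 .
\end{equation}
Then
\begin{equation}\label{en}
[u]^p+\tfrac12\|u\|_p^p\le pI(u)+CM^2 .
\end{equation}
If moreover $I(u)+\nu H(u)\le\eta M^2$, then
\begin{equation}\label{apr}
\phi\ge\eta M\ \text{ in }B_{2r_*},\qquad M\le CF(u(r_*)).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $M>0$. By Lemma \ref{Lreg}, $u$ is bounded. Lemma \ref{Lvar} with $\chi=\pm1$ gives
\begin{equation}\label{Poh2}
\frac1p\|u\|_p^p=M\int\phi\dd\mu+\nu H(u).
\end{equation}
By \eqref{pot3} we get $D(u)\le\frac1p\|u\|_p^p+CM^2$, and \eqref{en} follows.

Now assume $I(u)+\nu H(u)\le\eta M^2$, and set $\hat\phi=\phi/M$. By \eqref{en} and \eqref{Poh2},
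\begin{equation}\label{b1}
[u]^p\le CM^2,\qquad\int\hat\phi\dd\mu\le C .
\end{equation}

\emph{Step 1.} Let $\beta\in[\eta,1]$. Let $0\le\chi\le1$ be a function of the radius which is $\beta$-Lipschitz in the variable $\xi$. We claim that
\begin{equation}\label{b2}
\int\chi\hat\phi\dd\mu\ge-C\beta .
\end{equation}
Apply Lemma \ref{Lvar} to $t\mapsto\chi(r(t))$. The profile of $u_\eps$ is $v\circ\Phi^{-1}$, where $\Phi(\xi)=\xi+\eps\chi$. We have $|\Delta_\delta\Phi-\delta|\le\eps\min\{\beta\delta,1\}$, so by \eqref{k'}
\[
k(\Delta_\delta\Phi(\xi))\,\Phi'(\xi)\,\Phi'(\xi+\delta)\le\big(1+C\eps\beta(1+\delta)\big)k(\delta).
\]
For $\delta\ge1$, the monotonicity of $v$ gives $\|\Delta_\delta v\|_p\le2\delta\|\Delta_1v\|_p\le C\delta[u]$. Changing variables in \eqref{log}, we deduce $[u_\eps]^p\le(1+C\eps\beta)[u]^p$. Now \eqref{var} yields
\[
-C\beta[u]^p\le M\int\chi\phi\dd\mu+\nu H(u),
\]
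which implies \eqref{b2}.

\emph{Step 2.} Let $R_0=\e^{-C_0-2}$ and $r_0=R_0\e^{-1/\eta}$, and suppose that $\hat\phi(r_0)<\eta$. Use \eqref{b2} with $\beta=\eta$, $\chi=0$ for $r\le r_0$, and $\chi=1$ for $r\ge R_0$. Since $\eta-\hat\phi>0$ on $[r_0,\infty)$, we get
\[
\int_{[R_0,\infty)}(\eta-\hat\phi)\dd\mu\le C\eta .
\]
For $r\ge R_0$ we have $r/2\ge r_0$. So the integrand is at least $c\mu((0,r])$ by \eqref{pot2}, and at least $\ln^+r$ by \eqref{pot1}. Hence
\[
\mu([R_0,\infty))^2+\int\ln^+r\dd\mu\le C\eta .
\]
Then \eqref{pot2} gives $\hat\phi(r_0)\ge(C_0+2)(1-C\sqrt\eta)-C\eta-C_0\ge1$ for small $\eta$, a contradiction. We fix such an $\eta$, so that $\phi\ge\eta M$ in $B_{r_0}$.

\emph{Step 3.} Use \eqref{b2} with $\beta=1$, $\chi=0$ for $r\le1$, and $\chi=1$ for $r\ge\e$. By \eqref{pot1} this gives $\int\ln^+r\dd\mu\le C$. Hence $\mu([R,\infty))\le\frac14$ for some $R=R(N,s)$. By \eqref{b1} and \eqref{pot2}, for $r_*<1$,
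\[
C\ge\int\hat\phi\dd\mu\ge\mu((0,r_*])^2\ln\frac1{r_*}-2\int\ln^+r\dd\mu-C_0 .
\]
So $\mu((0,r_*])\le\frac14$ for a suitable $r_*=r_*(N,s)\le r_0/2$. Finally,
\[
M/2\le M\mu((r_*,R))\le|B_R|F(u(r_*)).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lsweep}
There are $0<b_1<b_0\le T$ with $F(b_1)\ge cF(T)$ and with the following property. If $u\in\K$ satisfies $Au+u^{p-1}\ge T^{p/2}f(u)$ in $B_{2r_*}$ and $u(r_*/2)\ge b_1$, then $u(r_*)\ge b_0$.
\end{lemma}

\begin{proof}
Let $w$ minimize
\[
J(w)=\frac1p\|w\|^p+T^{p-1}\int w-T^{p/2}\int F(w)
\]
among the functions in $W^{s,p}(\R^N)$ with $0\le w\le T$ that vanish outside $B_{r_*/2}$. By rearrangement \cite{AL} we may take $w\in\K$, so $w$ is uniformly continuous. Put $b_0=w(0)$. Compare $w$ with $T$ times a fixed cutoff equal to $1$ on $B_{r_*/4}$:
\[
-T^{p/2}|B_{r_*/2}|F(b_0)\le J(w)\le CT^p-T^{p/2}|B_{r_*/4}|F(T).
\]
By \eqref{FT}, $F(b_0)\ge2^{-N-1}F(T)$ for large $K$. Choose $\kappa\in(0,b_0)$ so small that $b_1=b_0-\kappa$ satisfies $F(b_1)\ge F(b_0)/2$, and that
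\begin{equation}\label{mod}
T^{p/2}|f(t)-f(t')|\le\tfrac12T^{p-1}\qquad\text{for }|t-t'|\le2\kappa .
\end{equation}
Write $w_z=w(\cdot-z)$. By minimality,
\begin{equation}\label{sub}
\langle Aw_z,\zeta\rangle+\int w_z^{p-1}\zeta\le\int\big(T^{p/2}f(w_z)-T^{p-1}\big)\zeta\qquad\text{whenever }0\le\zeta\le w_z .
\end{equation}

Let $Z$ be the set of pairs $(z,\tau)\in\overline{B_{r_*}}\times[0,\kappa]$ such that $w_z-\tau\le u$. It is closed and contains $(0,\kappa)$. We show that it is relatively open. If $(z,\tau)$ is close to a point of $Z$, then $w_z-\tau\le u+\kappa$. The function $\zeta=(w_z-\tau-u)^+\le w_z$ is supported in $B_{2r_*}$, and $0<w_z-u\le2\kappa$ where $\zeta>0$. Subtract the inequality for $u$ from \eqref{sub} and use \eqref{mod}:
\[
0\le\langle Aw_z-Au,\zeta\rangle+\int(w_z^{p-1}-u^{p-1})\zeta\le-\tfrac12T^{p-1}\int\zeta .
\]
Thus $\zeta=0$ and $(z,\tau)\in Z$. By connectedness, $Z$ contains $(z,0)$ for $|z|=r_*$. Hence $u(z)\ge w_z(z)=b_0$.
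\end{proof}

\begin{proposition}\label{P}
Equation \eqref{Ch} has a bounded solution $u\in\K$ with
\[
0<I(u)\le E_0,\qquad\|u\|^p+M^2\le CF(T)^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the penalized functional.} Take a nondecreasing $\Xi\in C^1(\R)$ with $\Xi=0$ on $(-\infty,b_1]$ and $\Xi=1$ on $[b_0,\infty)$. Fix a nondecreasing $\theta\in C^1(\R)$ with $\theta=0$ on $(-\infty,2^{-N}]$ and $\theta=1$ on $[1,\infty)$. For $\lambda\ge0$ set
\[
\Theta(u)=\theta\Big(\frac{H(u)}{|B_{r_*}|}\Big),\qquad I_\lambda=I-\lambda\Theta,\qquad E_\lambda=\inf_{\pi\in\Gamma}\max I_\lambda\circ\pi .
\]
By \eqref{pot1} and the Sobolev embedding, $D(u)\le C_f\min\{1,\|u\|^{2p}\}$. Also $\Theta=0$ near $0$. Therefore $I_\lambda$ is coercive and $0<E_\lambda\le E_0$.

Along a Palais--Smale sequence $u_n\rightharpoonup u$, the lower order terms in $I_\lambda'(u_n)$ are uniformly bounded functions supported in a fixed ball. Testing with $u_n-u$ and using $(|a|^{p-2}a-|b|^{p-2}b)(a-b)\ge c|a-b|^p$, we get $u_n\to u$. So $I_\lambda$ satisfies the Palais--Smale condition.

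Symmetric decreasing rearrangement is continuous on $W^{s,p}(\R^N)$ and does not increase the norm \cite[Section 9]{AL}. The map $u\mapsto(u^+)^*$ preserves $H$, and by Riesz's inequality it does not decrease $D$. Thus $E_\lambda$ may be computed with paths in $\K$.

\emph{Step 2: a critical point with $\Theta\le3/4$.} The map $\lambda\mapsto E_\lambda$ is $1$-Lipschitz. Choose $\lambda$ maximizing $E_\lambda+\lambda/2$ on $[0,2E_*]$. The value at $2E_*$ exceeds $E_0$, so $\lambda>0$. For $0<\eps<\lambda$ we have $E_{\lambda-\eps}\le E_\lambda+\eps/2$. Hence there is a path $\pi\in\Gamma$ in $\K$ along which
\[
I_\lambda+\eps\Theta=I_{\lambda-\eps}\le E_\lambda+\tfrac58\eps .
\]
At the points of this path outside $\Sigma:=\{u\in\K:\Theta(u)\le\frac34\}$ we have $I_\lambda\le E_\lambda-\eps/8$.

Suppose that $\Sigma$ contains no critical point of $I_\lambda$ at level $E_\lambda$. Then there is $\delta>0$ such that $\|I_\lambda'(u)\|\ge\delta$ whenever ${\rm dist}(u,\Sigma)\le2\delta$ and $|I_\lambda(u)-E_\lambda|\le2\delta$. For small $\eps$, the deformation lemma \cite[Lemma 2.3]{W} gives a continuous map of $X$ which does not increase $I_\lambda$, fixes $\{I_\lambda\le0\}$, and sends $\Sigma\cap\{I_\lambda\le E_\lambda+\eps\}$ into $\{I_\lambda\le E_\lambda-\eps\}$. The image of $\pi$ lies in $\Gamma$ and stays below $E_\lambda-\eps/8$, which is impossible.

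So there is a critical point $u\in\Sigma$ at level $E_\lambda$. It satisfies \eqref{pen} with $\nu=\lambda|B_{r_*}|^{-1}\theta'(H(u)/|B_{r_*}|)$. Nonradial test functions are allowed too. Indeed, if $g$ is the right-hand side of \eqref{pen}, the strictly convex functional $w\mapsto\frac1p\|w\|^p-\int gw$ has a radial minimizer on $W^{s,p}(\R^N)$, which must be $u$. Since $\lambda\le2E_*$,
\begin{equation}\label{small}
I(u)+\nu H(u)\le CE_*\le CT^p .
\end{equation}
Since $\Theta(u)<1$, we have $H(u)<|B_{r_*}|$, and so $u(r_*)<b_0$.

\emph{Step 3: the penalization is inactive.} Suppose that $u(r_*/2)\ge b_1$. Then $M\ge cF(T)\ge cKT^{p/2}$. For large $K$, \eqref{small} and Lemma \ref{Lapr} give $\phi\ge\eta M\ge T^{p/2}$ in $B_{2r_*}$. Lemma \ref{Lsweep} then gives $u(r_*)\ge b_0$, a contradiction.

Hence $u(r_*/2)<b_1$ and $H(u)\le|B_{r_*/2}|$. Therefore $\Theta(u)=\nu=0$, and $u$ solves \eqref{Ch} with $I(u)=E_\lambda$. Either $\eta M^2<I(u)\le CT^p$, or \eqref{apr} gives $M\le CF(b_0)$. In both cases $M\le CF(T)$, and \eqref{en} completes the proof.
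\end{proof}

\section{Existence by truncation: proof of Theorem \ref{T1}}\label{S4}

In this section constants may depend on $f$, but not on $n$. Let $f_n=\chi_nf$, where $\chi_n\in C_c((0,\infty))$, $0\le\chi_n\le1$ and $\chi_n=1$ on $[1/n,n]$. The primitives satisfy $F_n\le F$, and $F_n\to F$ locally uniformly. So $F_n(T)\ge K\Psi_\alpha(T)$ for large $n$.

Let $u_n\in\K$ be the solutions given by Proposition \ref{P}, with potentials $\phi_n$, masses $M_n$, interaction energies $D_n$ and total energies in $(0,E_*]$. Then $\|u_n\|+M_n\le C$ and $D_n\le C$. By \eqref{en},
\begin{equation}\label{thr}
[u_n]^p\le pE_*+CM_n^2 .
\end{equation}

\emph{Step 1: convergence.} By Helly's theorem, a subsequence converges pointwise on $\R^N\setminus\{0\}$ to some $u\in\K$. The convergence is locally uniform there, because $u$ is continuous. By \eqref{pot1}, Lemma \ref{Lreg}(ii) and $(h_1)$,
\begin{equation}\label{tail}
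u_n(x)\le C|x|^{-\frac{2N}{p-1}},\qquad F_n(u_n(x))\le C|x|^{-Nq}\qquad(|x|>1).
\end{equation}
Since $\ln^+|x-y|\le\ln(1+|x|)+\ln(1+|y|)$, for $r<1/2$ we have
\[
\Big(\int_{B_r}F_n(u_n)\Big)^2\ln\frac1{2r}\le D_n+2M_n\int\ln(1+|x|)F_n(u_n)\le C .
\]
So no mass concentrates at the origin, and $F_n(u_n)\to F(u)$ in $L^1(\ln(2+|x|)\dd x)$. Consequently $\phi_n\to\phi_u$ locally uniformly in $\R^N\setminus\{0\}$.

\emph{Step 2: $u$ is a solution.} The functions $|u_n(x)-u_n(y)|^{p-2}(u_n(x)-u_n(y))$ are bounded in $L^q(|x-y|^{-2N}\dd x\dd y)$ and converge almost everywhere, hence weakly. Thus $u$ satisfies \eqref{Ch} for test functions with compact support in $\R^N\setminus\{0\}$.

By Lemma \ref{Lrad}, $g=\phi_uf(u)$ belongs to $L^2_{\rm loc}(\R^N)$. The functions $m_L/L$ equal $1$ near the origin and tend to $0$ in norm. So the equation extends to test functions in $C_0^\infty(\R^N)$, and then to all compactly supported ones. Since $g\le0$ outside $B_1$, cutting off and using monotone convergence extends it to every $0\le\zeta\in W^{s,p}(\R^N)$, with $g\zeta\in L^1$. Hence $u$ solves \eqref{Ch}.

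By Lemma \ref{Lreg}(i), $u$ is bounded and continuous. With \eqref{tail}, this gives the decay and the finiteness of the double integral. It also gives $|I_N|*F(u)\le C\ln(2+|x|)$, so the Poisson equation follows from Fubini's theorem.

\emph{Step 3: $u$ is positive.} Suppose that $u\equiv0$. Then $M_n\to0$. Also $\|u_n\|_p\to0$, by \eqref{tail} and the bound in $L^{2p}$. By \eqref{thr}, $\limsup[u_n]^p\le pE_*<S_\alpha$. So there are $\alpha'>\alpha$ and $m\in(1,2)$ such that
\begin{equation}\label{subcr}
m\alpha'\gamma^{-q/p}\limsup_n[u_n]^q<N .
\end{equation}
Given $\eps>0$, choose $t_\eps>0$ with $F(t)\le\eps t^{p/2}$ on $[0,t_\eps]$. Let $r_n$ be the radius of $\{u_n>t_\eps\}$, so that $r_n^N\le C_\eps\|u_n\|_p^p$. By \eqref{rad}, \eqref{subcr} and $(h_2)$, there is $N'<N$ such that $F(u_n)^m\le C_\eps(r_n/|x|)^{N'}$ in $B_{r_n}$ for large $n$. Now \eqref{Poh} and \eqref{pot1} give
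\[
\|u_n\|_p^p\le C\|F(u_n)\|_{L^m(B_1)}^2\le C\eps^2\|u_n\|_p^p+C_\eps\|u_n\|_p^{2p/m}.
\]
Since $2/m>1$ and $0<\|u_n\|_p\to0$, this is impossible for small $\eps$.

So $u\not\equiv0$. If $u$ vanished outside a ball, a nonzero $\zeta\ge0$ supported outside that ball would give $0=\langle Au,\zeta\rangle<0$. Hence $u>0$. \qed

\begin{remark}\label{R2}
Section \ref{S3} with $\alpha=0$ needs only $F(T)>KT^{p/2}$ for some $T$. Beyond that, $(h_3)$ serves only to keep the levels $E_0$ of the truncations uniformly below $S_\alpha/p$. For this it is enough that $I$ stay below $S_\alpha/p$ on a segment from $0$ to a bounded, compactly supported radial function of negative energy. So any level estimate of this kind, such as the bound $\frac1{2p}$ used in \cite{CLR} where $S_\alpha\ge1$, gives existence without conditions on $Ff'/f^2$.
\end{remark}

\section{Optimality of the growth condition: proof of Theorem \ref{T2}}\label{S5}

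Under $(h_1)$--$(h_2)$, every solution in $\K$ is bounded, by Lemmas \ref{Lrad} and \ref{Lreg}. In case (i), \eqref{Poh} and \eqref{pot1} give $\|u\|_p^p\le C\kappa_0^2\|u\|_p^p$. So $u=0$ if $\kappa_0$ is small.

We turn to (ii). Replacing $u$ by $\alpha^{1/q}u$ and $F(t)$ by $\alpha^{p/(2q)}F(\alpha^{-1/q}t)$, we may assume $\alpha=1$. Fix a nondecreasing $\vartheta\in C^1(\R)$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. For $T\ge2$ and $\sigma\in(0,1)$ let
\[
F(t)=\sigma\,\vartheta(t-T)\,t^{-q}\e^{t^q}.
\]
Then $(h_1)$--$(h_2)$ hold, and
\begin{equation}\label{Lam}
f\ge\Lambda F,\qquad\Lambda(t):=q\,\frac{t^q-1}t ,
\end{equation}
where $\Lambda$ increases to infinity. We show that there is no solution in $\K\setminus\{0\}$ when $\sigma$ is small and $T$ is large. No constant below depends on $\sigma$ or $T$.

Suppose that $u$ is such a solution. We write $\xi=\ln(1/|x|)$ also inside integrals in $\dd x$. Define $Q$ and $b$ by
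\[
Q:=\int\phi^+F(u),\qquad\gamma b^p:=qNQ .
\]
By \eqref{Poh}, $b>0$ and $v(0)=u(1)\le Cb$.

\medskip\emph{Step 1: a sharp slope bound.} We claim that
\begin{equation}\label{slope}
v(\xi+\ell)-v(\xi)\le b(\ell+C_1)\qquad(\xi\in\R,\ \ell>0).
\end{equation}
In particular, $v(\xi)\le b(\xi+C)$ for $\xi\ge0$.

Put $\xi(t)=-\ln r(t)$. For $m>1$, write $(\Delta_\delta v)^m$ as the integral of $m(m-1)(t'-t)^{m-2}$ over $v(\xi)<t<t'<v(\xi+\delta)$. This gives
\begin{equation}\label{cake}
\int_\R(\Delta_\delta v)^m=m(m-1)\iint_{0<t<t'<u(0)}(t'-t)^{m-2}\big(\delta-\xi(t')+\xi(t)\big)^+\dd t\dd t'.
\end{equation}
Take $h$ and $\tilde v$ as in the proof of Lemma \ref{Lrad}, and let $\chi(t)=\min\{(t-v(\xi))^+,h\}$. In Lemma \ref{Lvar}, passing from $u$ to $u_\eps$ replaces $\xi(t)$ by $\xi(t)+\eps\chi(t)$. Since $\chi$ is nondecreasing, this does not increase the integrand in \eqref{cake}. Moreover,
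\[
-\frac{\rm d}{{\rm d}y}\int_0^\infty(\delta-y)^+k(\delta)\dd\delta=\int_0^\infty(\delta-y)^+(-k'(\delta))\dd\delta\qquad(y>0).
\]
We apply Fatou's lemma, keeping only the pairs with $v(\xi)<t<t'<v(\xi)+h$, for which $\chi(t')-\chi(t)=t'-t$. We then use \eqref{cake} for $\tilde v$ with $m=p+1$:
\[
\liminf_{\eps\to0^+}\frac{[u]^p-[u_\eps]^p}\eps\ge\frac{p-1}{p+1}\int_0^\infty\!\!\int_\R(\Delta_\delta\tilde v)^{p+1}\,(-k'(\delta))\dd\xi\dd\delta\ge\frac{(p-1)\gamma h^{p+1}}{(\ell+C_1)^p}.
\]
The last step uses \eqref{hold}, Jensen's inequality, and $\int\delta^{p+1}(-k')=(p+1)\gamma$. With $g=\phi^+f(u)$, the right-hand side of \eqref{var} is at most $NhQ=\gamma hb^p/q$. This proves \eqref{slope}.

\medskip\emph{Step 2: a comparison inequality.} Let $w(\xi)$ be convex and nondecreasing, with slope $a<\infty$ at $+\infty$. Assume that $w\le v$ for $\xi\le\xi_0$ and that $w\ge v+b$ for $\xi\ge\xi_1$. Then $\zeta=\min\{(w-v)^+,b\}$ defines a radial test function, equal to $0$ for $\xi\le\xi_0$ and to $b$ for $\xi\ge\xi_1$. Since $\Delta_\delta\zeta\,(\Delta_\delta w-\Delta_\delta v)\ge0$,
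\begin{equation}\label{comp}
\begin{split}
\int\big(\phi f(u)-u^{p-1}\big)\zeta\dd x&\le\int_0^\infty\!\!\int_\R(\Delta_\delta w)^{p-1}\Delta_\delta\zeta\dd\xi\,k(\delta)\dd\delta\\
&=\gamma a^{p-1}b-\int_\R W\zeta\dd\xi ,
\end{split}
\end{equation}
where
\[
W(\xi)=\int_0^\infty\big((\Delta_\delta w(\xi))^{p-1}-(\Delta_\delta w(\xi-\delta))^{p-1}\big)k(\delta)\dd\delta\ge0 .
\]
The equality follows by translating $\xi$ for each fixed $\delta$; the boundary term at $+\infty$ is $(a\delta)^{p-1}b\delta$.

\medskip\emph{Step 3: $b$ is small.} Let $\xi_0\ge0$ be defined by $\phi(\e^{-\xi_0})=0$. By \eqref{slope}, Step 2 applies to $w=v(\xi_0)+2b(\xi-\xi_0-C_1)$ with $\xi_1=\xi_0+3C_1+1$. It gives
\[
\int_{\xi\ge\xi_1}\phi f(u)\dd x\le\gamma(2b)^{p-1}+\int_{B_1}u^{p-1}\le Cb^{p-1}.
\]
The function $\phi^+F(u)$ is radially nonincreasing and vanishes for $\xi\le\xi_0$. Hence, by \eqref{Lam},
\[
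Q\le C\int_{\xi\ge\xi_1}\phi F(u)\dd x\le Cb^{p-1}/\Lambda(T),
\]
that is, $b\le C/\Lambda(T)$. Set $L:=N^{p-1}b^{-p}$. Then $L\ge c\Lambda(T)^p$ is as large as we wish, and
\[
(bL)^q=NL,\qquad Q=\gamma N^{p-2}/(qL).
\]
By \eqref{slope} and $T\ge2$, we have $F(u)=0$ for $\xi\le1/b$. So $F(u)$ is supported in $B_{1/4}$. Consequently $\phi>0$ in $B_{1/2}$ and $Q=D(u)$.

\medskip\emph{Step 4: upper bound for the flux.} Let $\psi(y)=y+\e^{-y}-1$ for $y\ge0$, and $\psi(y)=0$ for $y\le0$. Take $w=a\psi(\xi-\xi_0)$, where now $\xi_0\ge1$ is a constant and $a=b(1+C_2/L)$.

Keeping only $\delta\in[1,2]$ in the definition of $W$, and using $\psi''(y)=\e^{-y}$ for $y>0$, we get $W(\xi)\ge cb^{p-1}\e^{\xi_0-\xi}$ for $\xi\ge\xi_0$. On the other hand, $|\mathbb S^{N-1}|v^{p-1}\e^{-N\xi}\le Cb^{p-1}\e^{-\xi}$. Fix $\xi_0$ so large that $\int u^{p-1}\zeta\dd x\le\int W\zeta\dd\xi$. Then fix $C_2$ so large that $w\ge v+b$ for $\xi\ge L/2$, provided $L\ge C_2$. By \eqref{comp},
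\begin{equation}\label{up}
\int_{\xi\ge L/2}\phi f(u)\dd x\le\gamma b^{p-1}\Big(1+\frac{C_3}L\Big).
\end{equation}

\medskip\emph{Step 5: lower bound for the flux.} For $0\le\xi\le L/2$ we have
\[
v^q\le b^q(\xi+C)^q\le N(3/4)^{q-1}(\xi+C).
\]
Also $F(u)\le\e^{v^q}$, and $F(u)$ vanishes for $\xi\le1/b=cL^{1/p}$. So, for large $L$,
\[
\int_{\xi\le L/2}(1+\xi)F(u)\dd x\le L^{-3}.
\]
The kernel is positive on the support of $F(u)$, so $Q\ge(L/2-\ln2)(\int_{\xi\ge L/2}F(u)\dd x)^2$. These two bounds give $M\le C/L$. By \eqref{pot1},
\begin{equation}\label{out}
\phi\le\frac{C\xi}L\ \text{ in }B_1,\qquad\int_{\xi\le L/2}\phi F(u)\dd x\le\frac QL .
\end{equation}

Fix $j\ge1$ and let $h=b(L+j)$, so that $NL\le h^q\le NL+C_j$. Consider a point with $\xi\ge L/2$ and $T<u<h$, and put $z=h^q-u^q$. Then $h^q\le(1+z)u^q$ and $1-\Lambda(u)/\Lambda(h)\le z/(h^q-1)$. Therefore
\[
F(u)\Big(1-\frac{\Lambda(u)}{\Lambda(h)}\Big)\le C_j\sigma L^{-2}\e^{NL}z(1+z)\e^{-z}.
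\]
The function $y\mapsto(by)^q$ is convex, and its chord over $[L/2,L]$ has slope $\beta N$, where $\beta=2(1-2^{-q})>1$. Since $u\le b(\xi+C)$, it follows that $z\ge\beta N(L-\xi-C)^+$. Fixing $\beta'\in(1,\beta)$ and using \eqref{out}, we get
\[
\begin{split}
\int_{\xi\ge L/2}\phi F(u)\Big(1-\frac{\Lambda(u)}{\Lambda(h)}\Big)^+\dd x
&\le\frac{C_j\sigma}{L^2}\int_{L/2}^\infty\frac\xi L\,\e^{N(L-\xi)-\beta'N(L-\xi)^+}\dd\xi\\
&\le C_j\sigma\frac QL .
\end{split}
\]
Together with \eqref{Lam} and \eqref{out}, this gives
\begin{equation}\label{low}
\int_{\xi\ge L/2}\phi f(u)\dd x\ge\Lambda(h)\,Q\Big(1-\frac{1+C_j\sigma}L\Big).
\end{equation}

Since $b^qL^{q-1}=N$, we have $\Lambda(h)Q=\gamma b^{p-1}(1+j/L)^{q-1}(1-h^{-q})$. Choose $j$ with $(q-1)j>C_3+3$, and then $\sigma$ with $C_j\sigma\le1$. Now \eqref{up} and \eqref{low} imply
\[
\Big(1+\frac jL\Big)^{q-1}\Big(1-\frac1L\Big)\Big(1-\frac2L\Big)\le1+\frac{C_3}L .
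\]
This fails for large $L$, and hence for large $T$. \qed

\end{document}
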